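\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The Third Law for Arbitrary Confined Quantum Systems with Anomalous Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-temperature entropy of an arbitrary confined quantum system, coupled
linearly and with arbitrary strength to a bath of oscillators, is determined
rigorously. For every super-Ohmic bath the entropy tends to $\ln g$, where $g$
is the finite ground-state degeneracy of system and bath together. If $g=1$,
the static susceptibility is proved to be finite, and it gives the exact
leading term of the entropy and of the specific heat. The same conclusions
hold for Ohmic and sub-Ohmic baths under one condition on the ground-state
energy in a static field. In particular, anomalous velocity-dependent friction
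enforces the third law in every confining potential.
\end{abstract}

\maketitle

Nernst's law requires the entropy to approach a constant, independent of
external parameters, as the temperature $T$ goes to zero. In statistical
mechanics this constant is expected to be the logarithm of the ground-state
degeneracy. For a small system strongly coupled to a heat bath, neither
statement is obvious. Its entropy is a difference of two extensive quantities,
and there is no gap above the ground state. In the multichannel Kondo problem
the limit is not even the logarithm of an integer \cite{AL}. The third law was
verified for the damped harmonic oscillator in Refs.~\cite{FO,HI}. Wang and
Bao \cite{WB} found that the entropy of the oscillator vanishes faster for
anomalous, velocity-dependent couplings, and argued that such couplings favor
the law. Later work included magnetic fields \cite{BD} and general spectral
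densities \cite{AIW}. All these calculations depend on linear equations of
motion.

For nonlinear systems, the closest results concern the two-level system.
Sassetti and Weiss \cite{SW} found that its specific heat is proportional to
its static susceptibility, a generalized Wilson ratio. This was confirmed by
Bethe ansatz in the Ohmic scaling limit \cite{CZ}. Horner \cite{Ho} recovered
the relation from a formal expansion that assumes the linear and nonlinear
susceptibilities to exist. On the rigorous side, existence and finite
degeneracy of ground states are known under infrared regularity conditions
\cite{Ge,Ta}, and existence for the spin-boson model follows from a bound on
the susceptibility \cite{HHS}. These zero-temperature results do not control
the entropy.

In this paper we prove the third law for every confined system in a
super-Ohmic bath, at every coupling strength. The system may couple through
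several unbounded, noncommuting operators, and no positive path integral is
needed. We also prove that the Wilson relation of Refs.~\cite{SW,Ho} extends
to this setting, with finiteness of the susceptibility as a conclusion. The
proof replaces the bath by a number of oscillators that grows only as a power
of $\ln(1/T)$. For this it uses Wilson's logarithmic shells \cite{Wi} and
Gauss-type quadrature \cite{WP}, a combination that has appeared in numerical
work \cite{HDC} and, in related form, in algorithms for fermionic impurities
\cite{Ar}. The low-lying spectrum is then followed shell by shell, as in
Pizzo's method \cite{Pi}. Here the small parameter is a power of the shell
frequency, so the coupling need not be weak.

We set $\hbar=k_B=1$, $\beta=1/T$ and $n=n(\omega)=1/(e^{\beta\omega}-1)$. The
letters $C,c$ denote positive constants that depend on the model and may change
from line to line. The Hamiltonian is
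\begin{equation}
H=H_S+\sum_j\omega_j\Big(b_j+\frac{B_j}{\omega_j}\Big)^{\dagger}
\Big(b_j+\frac{B_j}{\omega_j}\Big)
=H_S+W+H_B+\sum_{a=1}^dA_a\phi_a .
\label{H}
\end{equation}
Here $A_1,\dots,A_d$ are self-adjoint system operators,
$B_j=\sum_av_{aj}A_a$, $H_B=\sum_j\omega_jb_j^\dagger b_j$, and
$\phi_a=\sum_j(\bar v_{aj}b_j+v_{aj}b_j^\dagger)$. The bath enters through the
positive matrix measure on $\mathbb R_+=(0,\infty)$
\begin{equation}
d\mu_{ab}(\omega)=\sum_j\frac{\bar v_{aj}v_{bj}}{\omega_j}\,
\delta(\omega-\omega_j)\,d\omega=\frac{J_{ab}(\omega)}{\pi\omega}\,d\omega ,
\end{equation}
and $W=\sum_{ab}\mu_{ab}(\mathbb R_+)A_aA_b$ is the counterterm. For a
continuous bath, $H$ is defined as a quadratic form on Fock space.

We call the system confined if $H_S\ge0$, $\Tr e^{-tH_S}<\infty$ for all
$t>0$, and $\sum_aA_a^2\le C(H_S+1)$. We assume this throughout. We also assume
that $\mu$ is finite and that, for some $s>0$ and all $w>0$,
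\begin{equation}
\tr\mu((0,w])\le Cw^s,\qquad \tr\mu([w,\infty))\le Cw^{-c}.
\label{bath}
\end{equation}
The first bound holds when $J=O(\omega^s)$, and the second allows a Drude tail.

In a static field $h\in\mathbb R^d$, the free energy and the entropy are
\cite{FLO,HI}
\begin{equation}
F(T,h)=-T\ln\frac{\Tr e^{-\beta(H-h\cdot A)}}{\Tr e^{-\beta H_B}},\qquad
S=-\frac{\partial F}{\partial T}.
\label{F}
\end{equation}
We show below that $F$ has a continuum limit, that this limit is smooth at small
$T>0$, and that it tends to $E(h)=\inf\operatorname{spec}(H-h\cdot A)$ as
$T\to0$. Consider the following condition: for some $\bar A\in\mathbb R^d$ and
$q\in[1,2]$,
\begin{equation}
E(h)\ge E(0)-h\cdot\bar A-C|h|^q\quad(|h|\le1),\qquad
\sigma\equiv\frac{1+s}{2}-\frac1q>0 .
\label{cond}
\end{equation}
\emph{For $s>1$ this condition always holds}, with $q=1$, because $E$ is finite
and concave.

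Replacing $A$ by $A-\bar A$ in Eq.~(\ref{H}) is a unitary displacement of any
finite bath. It therefore changes $F$ and $E$ only by a term linear in $h$, and
we make this replacement. For $s>1$ the displacement is unitary on Fock space
as well, so it does not affect the number of ground states. Our results are the
following, with $h=0$ unless stated otherwise.

\medskip
(A) \emph{If Eq.~(\ref{cond}) holds, in particular if $s>1$, then $H$ has a
finite number $g\ge1$ of ground states, and for every $\epsilon>0$}
\begin{equation}
S(T)=\ln g+O(T^{2\sigma-\epsilon}).
\label{A}
\end{equation}

(B) \emph{Suppose in addition that $E$ is differentiable at $0$, which is
automatic if $g=1$ or $q>1$. Then the static susceptibility $\chi$, averaged
over the ground states as in Eq.~(\ref{chi}) below, is finite, and}
\begin{equation}
S=\ln g+R'(T)+O(T^{s+c}),\qquad
T\frac{dS}{dT}=TR''(T)+O(T^{s+c}),\qquad
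R(T)=\sum_{ab}\chi_{ab}\int\omega\,n\,d\mu_{ab}.
\label{B}
\end{equation}
\emph{For $g=1$, the quadratic term of $E(h)$ is $-\frac12h\cdot\chi h$. If
$J(\omega)=[\eta+o(1)]\omega^s$, then, with $(s+1)!$ defined by the gamma
function,}
\begin{equation}
S(T)=\ln g+\frac{(s+1)!\,\zeta(s+1)}{\pi}\,\tr(\chi\eta)\,T^s+o(T^s).
\label{law}
\end{equation}

(C) \emph{If $s>1$ and the ground state is unique for every $h$, then
$S(T,h)\to0$ uniformly on bounded sets of $h$. For any $s$, if $E$ is not
differentiable at $0$, then $S(T,h)-S(T,0)$ does not tend to zero uniformly in
any neighborhood of $h=0$.}
\medskip

The derivation has six steps. The first is to obtain bounds that do not depend
on the size of the bath. We keep $W$ fixed and allow any bath $\nu$ with
$\nu(\mathbb R_+)\le\mu(\mathbb R_+)$ as matrices. For a finite bath, let
$\Theta$ be the orthogonal projection onto the span of the $d$ vectors
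$(v_{aj}/\sqrt{\omega_j})_j$, and put
$Q=\sum_{ij}\sqrt{\omega_i\omega_j}\,\Theta_{ij}b_i^\dagger b_j\le H_B$. The
Cauchy--Schwarz inequality, applied to
$\sum_j\langle B_j\psi/\sqrt{\omega_j},\sqrt{\omega_j}\,b_j\psi\rangle$, gives
$\pm\sum_aA_a\phi_a\le W/u+uQ$ for $u>0$. With $u<1$ fixed close enough to $1$,
\begin{equation}
H-h\cdot A\ge\tfrac12H_S+H_B-uQ-C(1+|h|^2)
\ge\tfrac12H_S+(1-u)H_B-C(1+|h|^2).
\label{stab}
\end{equation}
The last bound holds for continuous baths too, so the form of $H$ is closed on
the form domain of $H_S+H_B$.

The ordered normal frequencies of $H_B-uQ$ satisfy $\omega_j'\le\omega_j$ and
$\prod_j(\omega_j/\omega'_j)=\det(1-u\Theta)^{-1}\le(1-u)^{-d}$. Since
$(1-e^{-y})/y$ is decreasing,
$\Tr e^{-\beta(H_B-uQ)}\le(1-u)^{-d}\Tr e^{-\beta H_B}$. Let $T\le1$ and
$|h|\le1$. By Eq.~(\ref{stab}), the free energy (\ref{F}) with $H$ replaced by
$H-H_S/4$ is at least $-C$. A product trial state gives $F\le C$. The
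Peierls--Bogoliubov inequality then bounds the thermal average,
$\langle H_S\rangle\le C$. Expanding in eigenstates, we find that the
imaginary-time correlations $G_{ab}(\tau)=\langle A_a(\tau)A_b\rangle$ obey
$|G_{ab}(\tau)|\le\langle A_a^2+A_b^2\rangle\le C$ for $0\le\tau\le\beta$.

The second step is to compare two finite baths $\nu$ and $\nu'$. Because
$[H-h\cdot A,b_j]=-\omega_jb_j-B_j$, the function
$f(\tau)=\langle B_j^\dagger(\tau)b_j\rangle$ solves
$f'=\omega_jf+\langle B_j^\dagger(\tau)B_j\rangle$ with $f(\beta)=f(0)$. Hence
\[
\langle B_j^\dagger b_j\rangle=-[1+n(\omega_j)]\int_0^\beta
e^{-\omega_j\tau}\langle B_j^\dagger(\tau)B_j\rangle\,d\tau .
\]
Attach both baths, with their couplings multiplied by $\sqrt{1-t}$ and
$\sqrt t$ respectively. Then
\begin{equation}
\frac{dF}{dt}=-\sum_{ab}\int_0^\beta d\tau\,G_{ab}(\tau)
\int\omega(1+n)e^{-\omega\tau}\,d(\nu'-\nu)_{ab}.
\label{dF}
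\end{equation}
The inner integral equals $\sum_{i\ge0}D_{ab}(\tau+i\beta)$, where $i$ runs
over integers and $D(\tau)=\int\omega e^{-\omega\tau}d(\nu'-\nu)$.

Now suppose that both baths are supported in $[\kappa,\infty)$, with
$\kappa\le1$. Let $\lambda_1\le\lambda_2\le\dots$ be the levels (min--max
values) of $K=H-h\cdot A$. An eigenvector $\psi$ with eigenvalue
$\lambda\le\lambda_1+\kappa/2$ satisfies
$b_j\psi=-(K-\lambda+\omega_j)^{-1}B_j\psi$. Along each analytic eigenvalue
branch this gives
\[
\frac{d\lambda}{dt}=-\sum_{ab}\int_0^\infty D_{ab}(\tau)\,
\langle A_a\psi,e^{-\tau(K-\lambda)}A_b\psi\rangle\,d\tau .
\]
By Eq.~(\ref{stab}) the matrix element is at most $Ce^{\kappa\tau/2}$ in
modulus. The bath that is uncoupled at $t=0$ or $t=1$ affects neither $F$ nor
the truncated levels $\tilde\lambda_k=\min(\lambda_k,\lambda_1+\kappa/2)$.
Therefore
\begin{equation}
|F[\nu]-F[\nu']|\le C\dist_0,\qquad
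|\tilde\lambda_k[\nu]-\tilde\lambda_k[\nu']|\le C\dist_\kappa,\qquad
\dist_\kappa=\int_0^\infty e^{\kappa\tau/2}\|D(\tau)\|\,d\tau .
\label{comp}
\end{equation}

Moving the mass of $\mu$ to finer and finer finite grids gives $\dist_0\to0$.
The first inequality thus defines $F$ for a continuous bath, independently of
the discretization. The second also extends to continuous baths on
$[\kappa,\infty)$. Indeed, deleting the couplings at very high frequencies and
rounding the other frequencies up to a fine grid changes $H$ by a form of
arbitrarily small relative bound. What remains is a finite bath together with
uncoupled modes of frequency at least $\kappa$. Hence
$\min(\lambda_k,\lambda_1+\kappa)$ converges uniformly in $k$. This also shows
that the spectrum up to $\lambda_1+\kappa/2$ consists of finitely many
eigenvalues.

The third step is to compress the bath. Fix an integer $M\ge1$ and discard the
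frequencies outside $[2^{-M},2^M)$. On each remaining dyadic shell $[w,2w)$,
replace $\mu$ by at most $d^2(M+1)$ oscillators in that shell with the same
moments $\int\omega^id\mu$, $0\le i\le M$. This is possible by
Carath\'eodory's theorem for convex cones. Call the resulting bath $\mu_M$.

On the complex disc $|\omega-3w/2|\le3w/4$ we have
$|\omega e^{-\omega\tau}|\le Cwe^{-3w\tau/4}$. By Taylor's theorem the shell
contributes at most $C(2/3)^Mwe^{-3w\tau/4}\tr\mu([w,2w))$ to $\|D(\tau)\|$.
The discarded mass is bounded by Eq.~(\ref{bath}). Writing $F_M=F[\mu_M]$, we
obtain
\begin{equation}
|F-F_M|+|\tilde\lambda_k[\mu]-\tilde\lambda_k[\mu_M]|
+\Big\|\int\omega n\,d(\mu-\mu_M)\Big\|\le Ce^{-cM}.
\label{quad}
\end{equation}
In the middle term both baths are restricted to $[\kappa,\infty)$, with
$2^{-M}\le\kappa\le1$. From here on $\kappa$ is always a power of $2$.

Let $H_\kappa$ be the Hamiltonian with only the modes $\omega\ge\kappa$ of
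$\mu$. The modes below $\kappa$ are called soft. The lowest level of
$H_\kappa-h\cdot A$ is at least $E(h)$, as one sees by putting the soft modes
in their vacuum. It tends to $E(h)$ as $\kappa\to0$, because the energy of the
soft modes plus their coupling is at least $-C\kappa^s\sum_aA_a^2$. Taking
$T\to0$ and then $M\to\infty$ in Eq.~(\ref{quad}), with $\kappa=2^{-M}$, gives
$F(0^+,h)=E(h)$.

The bath $\mu_M$ has at most $CM^2$ modes, all of frequency at least $2^{-M}$.
For this bath, or any part of it, Eq.~(\ref{stab}) gives
\begin{equation}
\Tr e^{-(H-h\cdot A-\lambda_1)}\le e^{CM^3},\qquad \Tr e^{-H_B}\le e^{CM^3}.
\label{count}
\end{equation}
For $\beta\ge2$, the variable $X=\beta(H-h\cdot A-\lambda_1)\ge0$ therefore
satisfies $\langle e^{X/2}\rangle\le e^{CM^3}$, so its $j$th cumulant is
$O(M^{3j})$. The same holds for $\beta H_B$ in the free bath. Thus
$|T^j\partial_T^jF_M|\le C_jTM^{3j}$ for $j\ge1$.

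We use the Landau--Kolmogorov inequality for sup norms on an interval of
length $\ell$,
\begin{equation}
\ell^j\|f^{(j)}\|\le C_r\|f\|^{1-j/r}\big(\|f\|+\ell^r\|f^{(r)}\|\big)^{j/r},
\qquad 0<j<r .
\label{LK}
\end{equation}
On $[T/2,T]$, with $r=2j$, it gives
$|T^j\partial_T^j(F_{M+1}-F_M)|\le C_je^{-cM}M^{3j}$. Summing over
$M\ge\lceil\ln^2\beta\rceil$ shows that $F$ is smooth and that
\begin{equation}
|T^j\partial_T^jF|\le C_j\,T\ln^{6j}\beta\qquad(j\ge1,\ T\le1/2).
\label{smooth}
\end{equation}
Equations (\ref{LK}) and (\ref{smooth}), with $r$ large, allow us to
differentiate a power-law error bound on $F$. Each derivative costs a factor
$1/T$ and an arbitrarily small further loss in the exponent.

The fourth step is to find the low-lying spectrum. Assume Eq.~(\ref{cond}) with
$\bar A=0$, shift the energy so that $E(0)=0$, and put
$\theta=\kappa^\sigma$. By Eqs.~(\ref{cond}) and (\ref{stab}),
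\begin{equation}
H_\kappa-h\cdot A\ge E(h)\ge-C(|h|^q+|h|^2)\qquad\text{for all }h.
\label{low}
\end{equation}
Choosing $|h|=\kappa^{1/q}$ and rescaling gives, for all $h$,
\begin{equation}
\pm h\cdot A\le C|h|\kappa^{-1/q}(H_\kappa+\kappa).
\label{relA}
\end{equation}

Take any set of soft modes, with energy $H_<$ and coupling
$V=\sum_aA_a\phi_a^<$. The field $\phi_a^<$ commutes with $H_\kappa$ and $A_a$,
so it may be substituted for $\pm\theta h_a$ in Eq.~(\ref{low}). With
$y=|\phi_a^<|/\theta$, this yields
$\pm A_a\phi_a^<\le\theta H_\kappa+C\theta(y^q+y^2)$. We have
$y^q+y^2\le\kappa+2\kappa^{1-2/q}y^2$, and Eq.~(\ref{bath}) gives
$(\phi_a^<)^2\le C\kappa^s(H_<+\kappa)$. Since $\kappa^{1+s-2/q}=\theta^2$, it
follows that
\begin{equation}
\pm V\le C\theta\,(H_\kappa+H_<+\kappa).
\label{relV}
\end{equation}
The soft modes are thus a small perturbation at every coupling strength.

Let $\lambda_k(\kappa,h)$ be the levels of $H_\kappa-h\cdot A$, and let
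$N(\kappa)<\infty$ count the $k$ with $\lambda_k(\kappa,0)\le\kappa/4$.
Equation (\ref{relV}), applied to all soft modes, gives
$0\le\lambda_1(\kappa,0)\le C\theta\kappa$. So $N(\kappa)\ge1$ for small
$\kappa$. Next apply it to the shell $[\kappa/2,\kappa)$, for which
$H_{\kappa/2}=H_\kappa+H_<+V$. Below $\kappa/2$ the levels of $H_\kappa+H_<$
are those of $H_\kappa$. By the min--max principle,
$\lambda_k(\kappa/2,0)\le\kappa/8$ implies $\lambda_k(\kappa,0)\le\kappa/4$
when $\kappa$ is small. Hence $N(\kappa/2)\le N(\kappa)$, and $N(\kappa)$ equals
a constant $g\ge1$ for all small $\kappa$. For $k\le g$ the same comparison
gives $|\lambda_k(\kappa,0)-\lambda_k(\kappa/2,0)|\le C\theta\kappa$. These
levels tend to zero, so summing over shells gives
$\lambda_g(\kappa,0)\le C\theta\kappa$.

To sharpen this we use the following perturbation estimate. Suppose that $K$
has $g$ levels in $[-\kappa/50,\kappa/50]$, with spectral projection $\Pi$, and
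that the rest of its spectrum lies above $\kappa/5$. Suppose that
$\pm Y\le\xi(K+\kappa)$ with $\xi$ small. Then
\begin{equation}
\lambda_k(K+Y)=\lambda_k\big(\Pi(K+Y)\Pi|_{\operatorname{ran}\Pi}\big)
+O(\kappa\xi^2),\qquad k\le g .
\label{pert}
\end{equation}
The upper bound is the min--max principle. For the lower bound, the
off-diagonal part of $Y$ is at least
$-C\kappa\xi^2\Pi-\frac1{100}(1-\Pi)(K+\kappa)$ by the Cauchy--Schwarz
inequality, and the resulting $(1-\Pi)$ block stays above $\kappa/10$.

For $|h|\le c\kappa^{1/q}$, Eq.~(\ref{relA}) lets us take
$K=H_\kappa-h\cdot A+H_<$ and $Y=V$ for the shell $[\kappa/2,\kappa)$. Here
$\Pi V\Pi=0$, because the shell is in its vacuum on the range of $\Pi$. This
gives the first bound below. The second is Eq.~(\ref{relV}) for all soft modes:
\begin{equation}
|\lambda_k(\kappa,h)-\lambda_k(\kappa/2,h)|\le C\kappa\theta^2\quad(k\le g),
\qquad|\lambda_1(\kappa,h)-E(h)|\le C\kappa\theta .
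\label{flow}
\end{equation}
Summing over shells again, we find
\begin{equation}
0\le\lambda_1(\kappa,0)\le\lambda_g(\kappa,0)\le C\kappa\theta^2,\qquad
\lambda_{g+1}(\kappa,0)>\kappa/4 .
\label{gap}
\end{equation}

We now identify $g$. Let $\Pi_\kappa$ project onto the $g$ lowest states of
$H_\kappa$, and let $P_\kappa$ be its product with the projection onto the soft
vacuum. By Eq.~(\ref{relV}), a unit vector in the range of $P_{\kappa/2}$ has
$\langle H_\kappa+H_<\rangle\le C\theta\kappa$. By Eq.~(\ref{gap}) it lies
within $C\sqrt\theta$ of the range of $P_\kappa$. The ranks are equal, so
$\|P_\kappa-P_{\kappa/2}\|\le C\sqrt\theta$, and $P_\kappa$ converges to a
projection $P$ of rank $g$. Unit vectors in the range of $P_\kappa$ have
$\langle H\rangle\le C\kappa\theta^2$. By lower semicontinuity, the range of $P$
consists of ground states.

Conversely, a normalized ground state $\psi$ has
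$\langle H_\kappa\rangle\le C\theta\kappa$ by Eq.~(\ref{relV}), so
$\Pi_\kappa\psi\to\psi$. The soft vacuum projection tends strongly to $1$, and
hence $P\psi=\psi$. Thus $g$ is exactly the ground-state degeneracy of $H$.

The fifth step, needed only for (B), is to show that the susceptibility is
finite. Fix a unit vector $e\in\mathbb R^d$. For small $\rho>0$, choose
$\kappa$ so that $\rho$ is comparable to $\kappa^{1/q}\theta^{1/2}$. Use
Eq.~(\ref{pert}) with $K=H_\kappa$ and $Y=-\rho\,e\cdot A$, together with
Eqs.~(\ref{flow}) and (\ref{gap}). The total error is
$O(\kappa\theta)=O(\rho^{q'})$, so
\begin{equation}
\frac{E(\rho e)}{\rho}=-\lambda_{\max}+O(\rho^{q'-1}),\qquad
\frac1{q'}-\frac12=\frac{1}{1+\sigma}\Big(\frac1q-\frac12\Big),
\label{boot}
\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue of the $g\times g$ matrix
$\Pi_\kappa\,e\cdot A\,\Pi_\kappa$. Note that $q'>1$.

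If $g=1$, then $\lambda_{\max}$ is odd in $e$. The concave function $E$ then
has two-sided directional derivatives at $0$, and so it is differentiable there.
If $q>1$, differentiability and $\nabla E(0)=0$ follow from concavity and
Eq.~(\ref{cond}). If $q=1$, the vector $\bar A$ is arbitrary, and under the
hypothesis of (B) we choose it so that $\nabla E(0)=0$.

Equation (\ref{boot}) holds for $\rho$ and $\rho/2$ with the same $\kappa$.
Thus $E(\rho e)/\rho$ changes by $O(\rho^{q'-1})$ when $\rho$ is halved. Since
this ratio tends to zero, summation gives $|E(h)|\le C|h|^{q'}$. Condition
(\ref{cond}) therefore improves itself from $q$ to $q'$, and $\sigma$ does not
decrease. After finitely many repetitions we may assume that $2/q-1<s/20$, and
hence that $\sigma>19s/40$.

Let $\bar\lambda(\kappa,h)$ be the mean of the $g$ lowest levels. By
Eqs.~(\ref{relA}) and (\ref{gap}), the resolvent expansion in $h\cdot A$
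converges on the circle of radius $\kappa/8$ about $0$, for complex $h$ with
$|h|\le c\kappa^{1/q}$. For such $h$, $\bar\lambda$ is analytic and bounded by
$\kappa/8$ \cite{Ka}. Its quadratic term is $-\frac12h\cdot\chi_\kappa h$,
where, with $|k\rangle$ the eigenstates of $H_\kappa$,
\begin{equation}
\chi_{\kappa,ab}=\frac2g\operatorname{Re}\sum_{k\le g}
\langle k|A_a\,\frac{1-\Pi_\kappa}{H_\kappa-\lambda_k(\kappa,0)}\,A_b|k\rangle,
\qquad\chi\equiv\lim_{\kappa\to0}\chi_\kappa .
\label{chi}
\end{equation}
For $|h|=\kappa^{1/q}\theta^{1/2}$, Cauchy's estimates give
\begin{equation}
\bar\lambda(\kappa,h)+\bar\lambda(\kappa,-h)-2\bar\lambda(\kappa,0)
=-h\cdot\chi_\kappa h+O(\kappa\theta^2).
\label{second}
\end{equation}
The same holds at $\kappa/2$ with the same $h$. By Eq.~(\ref{flow}),
$\|\chi_\kappa-\chi_{\kappa/2}\|\le C\kappa^{1+\sigma-2/q}\le C\kappa^{s/3}$.
So the limit exists, and $\chi_\kappa=\chi+O(\kappa^{s/3})$.

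For $g=1$, take instead $\rho$ comparable to $\kappa^{1/q}\theta^{1/3}$. Then
$E(\rho e)+\frac12\rho^2e\cdot\chi e$ equals a term linear in $\rho$, with a
coefficient depending on $\kappa$, plus
$O(\kappa\theta+\rho^2\kappa^{s/3})=o(\rho^2)$. The halving argument above
removes the linear term and gives $E(h)=-\frac12h\cdot\chi h+o(|h|^2)$.

The sixth step is to compute the free energy. Fix a small $\epsilon>0$ and a
small $T_0$, and let $T$ vary in $[T_0/2,T_0]$. Choose $\kappa$ comparable to
$T_0^{1-\epsilon}$, let $M=\lceil\ln^2T_0\rceil$, and put
$\delta=\beta\kappa\theta$. Then $\delta$ is comparable to
$T^{\sigma-\epsilon(1+\sigma)}$, and $\theta\le\delta\ll1$. We call a quantity
negligible if it is smaller than every power of $T$.

By Eq.~(\ref{quad}), replacing $\mu$ by $\mu_M$ changes $F$ and the truncated
levels negligibly. Let $H'_\kappa$ be the part of the new Hamiltonian with
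$\omega\ge\kappa$, let $e_k$ be its levels, and let $A^a_{kl}$ be the matrix
elements of $A_a$ in its eigenbasis. Equation (\ref{low}) holds for
$H_\kappa'$ up to a negligible constant, so Eqs.~(\ref{relA}) and (\ref{relV})
hold as well. The low levels, $k\le g$, obey
$|e_k|\le C\kappa\theta^2\le CT\delta^2$. The high levels, $k>g$, obey
$e_k\ge\kappa/5$. By Eq.~(\ref{count}),
\begin{equation}
\sum_{k>g}(1+e_k)e^{-\beta e_k}\le Ce^{CM^3-(\beta-2)\kappa/5},
\label{high}
\end{equation}
which is negligible. The free partition function of the modes above $\kappa$ is
also negligibly close to $1$.

Let $K=H'_\kappa+H_<$ and $V$ now include all soft modes of $\mu_M$, and put
$Z(z)=\Tr e^{-\beta(K+zV)}$. This function is even in $z$, by the symmetry
$b_j\to-b_j$ of the soft modes. Let $y=1/(\beta\kappa)$. For complex $z$ with
$|z|\le c/\delta$, Eq.~(\ref{relV}) and H\"older's inequality give
\begin{equation}
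|Z(z)|\le Z(\operatorname{Re}z)\le C\Tr e^{-(1-y)\beta K}
\le CZ(0)^{1-2y}\big(\Tr e^{-\beta K/2}\big)^{2y}\le CZ(0).
\end{equation}
The last inequality uses Eq.~(\ref{count}), $yM^3\to0$ and $Z(0)\ge1/2$. The
first holds for matrices by Trotter's formula and H\"older's inequality. It
extends to our operators, together with analyticity in $z$, by compressing to
the lowest product eigenstates of $K$ and using the min--max principle and
Vitali's theorem.

Cauchy's estimates now give $Z(1)/Z(0)=1+z_2+O(\delta^4)$, where
$z_2=Z''(0)/[2Z(0)]=O(\delta^2)$. With $\bar e$ the mean of the low levels,
\begin{equation}
F(T)=\bar e-T\ln g-Tz_2+O(T\delta^4).
\label{F2}
\end{equation}
In particular, $F=-T\ln g+O(T\delta^2)$. Since $\epsilon$ is arbitrary,
Eqs.~(\ref{LK}) and (\ref{smooth}) prove (A).

For (B) we evaluate $z_2$. The calculation leading to Eq.~(\ref{dF}), applied
to the soft modes at $t=z^2=0$, gives
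\begin{equation}
Tz_2=\frac{1}{\sum_ke^{-\beta e_k}}\sum_{kl}\sum_{ab}A^a_{kl}A^b_{lk}
\int_{\omega<\kappa}I_{kl}\,d\mu_{M,ab},
\end{equation}
where
\[
I_{kl}=\omega(1+n)\int_0^\beta e^{-(\beta-\tau)e_k-\tau(e_l+\omega)}d\tau
=\omega\,\frac{(1+n)e^{-\beta e_k}-ne^{-\beta e_l}}{e_l-e_k+\omega}.
\]
The prefactor is $g^{-1}[1+O(\delta^2)]$. Below, ``constant'' means independent
of $T$ in $[T_0/2,T_0]$. There are three kinds of terms.

If both levels are high, we use $I_{kl}\le e^{-\beta e_k}+e^{-\beta e_l}$ and
$\sum_l|A^a_{kl}|^2\le C(1+e_k)$. These terms are negligible by
Eq.~(\ref{high}).

If both levels are low, then $I_{kl}=1+O(\delta^2)$, and Eq.~(\ref{relA}) gives
$|A^a_{kl}|\le C\kappa^{1-1/q}$. These terms have total size at most
$C\kappa^{2+s-2/q}=C\kappa\theta^2\le CT\delta^2$. They contribute a constant
plus $O(T\delta^4)$.

If one level is low and the other is high, put $\Delta=|e_k-e_l|\ge\kappa/6$.
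Then
\[
I_{kl}=\frac{\omega(1+n)}{\Delta+\omega}\,[1+O(\delta^2)]\quad(k\text{ low}),
\qquad
I_{kl}=\frac{\omega n}{\Delta-\omega}\,[1+O(\delta^2)]
\quad(l\text{ low},\ \omega\le\kappa/12).
\]
For $l$ low and $\omega>\kappa/12$, both $I_{kl}$ and $\omega n/\Delta$ are
negligible. By Eqs.~(\ref{quad}) and (\ref{second}), the susceptibility of
$H_\kappa'$ is
\[
\frac1g\sum_{k\le g<l}\frac{A^a_{kl}A^b_{lk}+A^b_{kl}A^a_{lk}}{\Delta}
=\chi_{ab}+O(\kappa^{s/3}).
\]
Its diagonal entries show that
$\sum_{k\le g<l}|A^a_{kl}A^b_{lk}|/\Delta\le C$. The part
$\omega/(\Delta+\omega)$ thus has total size at most
$C\kappa^{1+s}\le C\kappa\theta^2$, and it too contributes a constant plus
$O(T\delta^4)$. Each part containing $n$ equals
$(\omega n/\Delta)[1+O(\delta^2+\omega/\kappa)]$. Moreover,
$\int\omega^jn\,d\tr\mu_M\le CT^{j+s}$ for $j=1,2$, because $\mu_M$ obeys the
first bound in Eq.~(\ref{bath}).

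Inserting these estimates in Eq.~(\ref{F2}) and using Eq.~(\ref{quad}), we get
\begin{equation}
F(T)=\text{constant}-T\ln g-R(T)
+O\big(T\delta^4+T^{1+s}[\delta^2+T/\kappa+\kappa^{s/3}]\big).
\end{equation}
Since $4\sigma>s$, the error is $O(T^{1+s+c})$ when $\epsilon$ is small. Also
$|T^jR^{(j)}|\le C_jT^{1+s}$ by Eq.~(\ref{bath}). Differentiating once and
twice by means of Eqs.~(\ref{LK}) and (\ref{smooth}) proves Eq.~(\ref{B}).
Equation (\ref{law}) follows from
$\int_0^\infty\omega^sn\,d\omega=s!\,\zeta(s+1)T^{s+1}$. This completes (B).

For the first part of (C), apply (A) with $q=1$ to $H-h\cdot A$. All constants
are uniform for bounded $h$, except possibly the scale at which $N(\kappa)$
reaches $1$. At fixed small $\kappa$, the condition $N(\kappa)=1$ is the strict
inequality $\lambda_2>\kappa/4$. It is open in $h$, and it persists at all
smaller $\kappa$. By compactness this scale is uniform too.

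For the second part, let $f^{[2]}=f(\rho e)+f(-\rho e)-2f(0)$ for a function of
the field. If the concave function $E$ is not differentiable at $0$, there are
a direction $e$ and a number $\alpha>0$ with $E^{[2]}\le-\alpha\rho$ for all
$\rho>0$. The bound on $G_{ab}$ gives $F^{[2]}\ge-C\beta\rho^2$ for
$\rho\le1$. At $\rho=\alpha T/(2C)$, therefore,
\[
-\int_0^TS^{[2]}(T')\,dT'=F^{[2]}-E^{[2]}\ge\frac{\alpha^2T}{4C}.
\]
Uniform convergence of $S(T,h)-S(T,0)$ to zero would make the left side $o(T)$.
This proves (C).

We now apply these results to the couplings of Ref.~\cite{WB}. Take $A=x$ and
$H_S=p^2/2m+U(x)$, where $U$ is any continuous potential with $U\ge cx^2$ after
adding a constant. A coupling of $x$ to the bath coordinates or momenta,
written as a complete square, already has the form (\ref{H}). A coupling of the
particle's velocity has the form $(p-\varphi)^2/2m$, with
$\varphi=\sum_j(\bar f_jb_j+f_jb_j^\dagger)$. The standard transformation
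$e^{ix\varphi}$ \cite{FLO} turns it into Eq.~(\ref{H}) with
$v_j=i\omega_jf_j$. In every case $J=\omega\operatorname{Re}\tilde\gamma$,
where $\tilde\gamma(\omega)$ is the friction kernel. The three kernels of
Ref.~\cite{WB} are
\begin{equation}
\tilde\gamma(\omega)=
\frac{2m\gamma_0}{\Gamma^2\omega^2+(\Omega^2-\omega^2)^2}\times
\big\{\Omega^4,\ \ \Gamma^2\omega^2,\ \ \omega^4\big\}.
\end{equation}

For this model the Feynman--Kac weight is strictly positive, so a ground state
is unique by the Perron--Frobenius argument \cite{LHB}. Thus $g=1$ whenever (A)
applies. Also $\chi>0$. Indeed, in the ground state of $H_\kappa$ the $f$-sum
rule, the Cauchy--Schwarz inequality and the uncertainty relation give
$\chi_\kappa\ge4m(\operatorname{Var}x)^2\ge m/(4\langle p^2\rangle^2)\ge c$.

Coordinate--coordinate coupling, the first kernel, has $s=1$ and
$\eta=2m\gamma_0$. If Eq.~(\ref{cond}) holds with any $q>1$, then
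\begin{equation}
S(T)=\frac{2\pi}{3}\,m\gamma_0\chi\,T\,[1+o(1)].
\end{equation}
The condition holds with $q=2$ whenever $U''\ge c_0>0$. In that case the total
potential plus $h^2/2c_0$ is jointly convex in $h$ and all coordinates. Hence
$E(h)+h^2/2c_0$ is convex, because integration over paths preserves
log-concavity \cite{BL}.

For general systems, some condition is needed at $s=1$. In the two-level
system with tunneling term $\sigma_x$, $A=\sigma_z$ and an Ohmic bath, $E$ is
even and the spontaneous polarization $-E'(0^+)$ is positive above a finite
critical coupling \cite{Sp}. By (C), Nernst's law then fails in its uniform
form. For $s>1$ the same system has a unique ground state in every field, again
by Perron--Frobenius, and (C) gives the uniform law at all coupling strengths.

Coordinate--velocity coupling, the second kernel, has $s=3$ and
$\eta=2m\gamma_0\Gamma^2/\Omega^4$. No further condition is required. For every
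potential above, including double wells of any depth, and for every
$\gamma_0>0$,
\begin{equation}
S(T)=\frac{8\pi^3}{15}\,\frac{m\gamma_0\Gamma^2\chi}{\Omega^4}\,T^3\,[1+o(1)].
\label{cv}
\end{equation}

Velocity--velocity coupling, the third kernel, has $s=5$ and
$\eta=2m\gamma_0/\Omega^4$. This kernel does not decay at high frequency, so we
impose any ultraviolet cutoff compatible with Eq.~(\ref{bath}). Again without
further conditions,
\begin{equation}
S(T)=\frac{32\pi^5}{21}\,\frac{m\gamma_0\chi}{\Omega^4}\,T^5\,[1+o(1)].
\label{vv}
\end{equation}

For the harmonic oscillator, $\chi=1/(m\omega_0^2)$, and Eqs.~(\ref{cv}) and
(\ref{vv}) agree, per degree of freedom, with Ref.~\cite{BD}. Reference
\cite{WB} reports the powers $T^2$ and $T^4$ instead. Its Eqs.~(14) and (18)
correspond to $J=\tilde\gamma$, without the factor $\omega$ required by its
Eq.~(7). If that spectral density is adopted as the model, Eq.~(\ref{law}) with
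$s=2$ and $s=4$ reproduces both of its entropies, including their
coefficients, and extends them to arbitrary confining potentials.

In summary, the entropy of any confined quantum system in a super-Ohmic bath
tends to the logarithm of the total ground-state degeneracy, at any coupling
strength. When the ground state is unique, anharmonicity and strong coupling
enter the leading term only through the static susceptibility, which is
necessarily finite. This gives a precise meaning to the suggestion of
Ref.~\cite{WB}: the anomalous kernels guarantee Nernst's law uniformly in the
applied field, whereas Ohmic friction can violate it in a nonlinear system. For
$s\le1$ the entropy formulas depend on condition (\ref{cond}). The residual
entropy at quantum critical points and in localized phases that violate this
condition is not determined here.

\end{document}
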